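\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\std}{std}

\begin{document}
\title[Superspecial points and weights of Siegel modular forms]{On superspecial points and the weights of Siegel modular forms modulo $p$}
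\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every system of Hecke eigenvalues of a Siegel modular form modulo $p$ of degree $g$ is, up to twist, the reduction of the system of a characteristic zero cusp form of the same level whose weight has all entries at most $2gp+7g-5$. The proof uses the Seshadri constant of the Hodge bundle along the superspecial points, which we show to be $(p-1)/(p^2+1)$ for all $g\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix a prime $p$, an integer $g\ge1$, and a level $N\ge3$ prime to $p$. Put $\F=\overline{\F}_p$ and $W=W(\F)$. A weight is a sequence of integers $\kappa=(k_1\ge\dots\ge k_g)$. Our aim is to bound the weight needed to realize a given system of Hecke eigenvalues.

\begin{thm}\label{t-main}
Let $\alpha$ be the system of eigenvalues, for the Hecke operators away from $Np$, of a Siegel eigenform over $\F$ of degree $g$, level $N$ and arbitrary weight.
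\begin{enumerate}
\item Some twist of $\alpha$ is the reduction of the system of a cuspidal eigenform in characteristic zero, of level $N$ and of a weight $\kappa$ with
$$k_j-k_{j+1}\le p-1\quad(1\le j<g),\qquad 0<k_g\le (g+1)p+8g-6.$$
In particular $k_1\le 2gp+7g-5$.
\item The system $\alpha$ itself is the reduction of the system of a cuspidal eigenform in characteristic zero, of level $N$ and of a weight $\kappa$ with
$$0<k_g\le k_1\le p^2+2gp+7g-7.$$
\end{enumerate}
\end{thm}

Here a twist is a twist by a power of the similitude character (see Section \ref{ss-forms}). The original form need not be cuspidal or liftable, and all primes $p$ are allowed.

For $g=1$ the result is classical, with the bound $p+1$ up to twist if one does not ask for a cuspidal lift (see \cite{AS86,Edi92,Ser96}). Serre's approach is to restrict forms to the supersingular points. Ghitza \cite{Ghi04,Ghi06} extended it to all $g$, using the finite set $\Sigma$ of superspecial points. He proved that the systems $\alpha$ are those which occur in functions on $\Sigma$, and that they are all cuspidal. To return from $\Sigma$ to modular forms he uses Serre vanishing, which gives no explicit weight. For $g=2$, Yamauchi \cite{Yam23} used theta operators and partial Hasse invariants to obtain a bound which is polynomial, but not linear, in $p$. We know of no earlier linear bound for any $g\ge2$.

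Theorem \ref{t-main} follows by the method of Serre and Ghitza from an effective extension theorem. Let $\E^\kappa$ be the automorphic bundle of weight $\kappa$, and let $S_\kappa(W)$ be the module of cusp forms of weight $\kappa$ and level $N$ over $W$.

\begin{thm}\label{t-ext}
The restriction map $S_\kappa(W)\to H^0(\Sigma,\E^\kappa)$ is surjective whenever
\begin{equation}\label{e-bound}
k_g>gp+3g-2+\frac{k_1-k_g+4g-4}{p-1}.
\end{equation}
\end{thm}

For $g=1$ this is the familiar condition $k>p+1$. The term $gp$ has the right order of magnitude in both $g$ and $p$ (see Remark \ref{r-sharp}).

Kodaira vanishing is not available here, so we produce sections as Frobenius traces, following Schwede \cite{Sch14} and Musta\c{t}\u{a}--Schwede \cite{MS14}. Such sections lift to characteristic zero by a theorem of \cite{BMP23}, which rests on Bhatt's vanishing theorem \cite{Bha20}. The input needed for this method is a quantitative form of the positivity of the Hodge line bundle $\lambda$ along $\Sigma$. We determine the relevant constants exactly.

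\begin{thm}\label{t-pos}
\begin{enumerate}
\item Let $G$ be a semi-abelian scheme over a smooth projective connected curve over $\F$, with abelian generic fibre and with Hodge bundle of degree $d$. The number of abelian fibres whose $a$-number exceeds that of the generic fibre is at most $\frac{p^2+1}{p-1}d$. Equality occurs, with $d>0$, in every relative dimension at least two.
\item Assume $g\ge2$. Blow up $\Sigma$ in a toroidal compactification of the Siegel variety over $\F$, and let $E$ be the exceptional divisor. For $t\ge0$, the class $\lambda-tE$ is nef if and only if $t\le\frac{p-1}{p^2+1}$.
\item If a non-zero Siegel modular form over $\F$ of scalar weight $k$ vanishes to order at least $m$ at every point of $\Sigma$, then $m\le \frac{gk}{p-1}$. The Hasse invariant gives equality.
\end{enumerate}
\end{thm}

Using only the Seshadri constant in (2) would lead to a bound of order $g^2p$ in Theorem \ref{t-ext}. To reach $gp$, we use the minors of all sizes of the Hasse--Witt matrix at once.

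In Section \ref{s-pre} we collect the known facts that we need. In Section \ref{s-pos} we bound the slopes of the Hodge bundle and prove Theorem \ref{t-pos}. Theorems \ref{t-ext} and \ref{t-main} are proved in Section \ref{s-proof}.

\bigskip

\noindent{\bf Notation and Conventions}: We put $n=g(g+1)/2$. Line bundles are often written additively, and their pullbacks keep the same name. We write $F$ for the absolute Frobenius, and $q$ always denotes a power $p^e$. For a vector bundle $\mathcal V$ and a $\Q$-divisor class $\delta$, we say that $\mathcal V\langle\delta\rangle$ is nef if $\deg Q+\deg f^*\delta\ge0$ for every morphism $f$ from a smooth projective curve and every line bundle quotient $Q$ of $f^*\mathcal V$. This property is preserved by quotients and by tensor products, where the twists add up \cite{Bar71}.

\section{Preliminary}\label{s-pre}

Nothing in this section is new. We give proofs where we need a statement in a particular form.

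\subsection{Siegel modular forms}\label{ss-forms}

Let $\cA$ be the moduli scheme over $W$ of principally polarized abelian schemes of dimension $g$ with a full level $N$ structure, symplectic up to a scalar. It has one connected component for each primitive $N$-th root of unity, and each component has irreducible special fibre. We use the following facts from \cite[Chapters IV and V]{FC90}.

There is a toroidal compactification $\overline\cA$, smooth and projective over $W$, whose boundary $\partial$ is a relative normal crossing divisor. The universal family extends to a semi-abelian scheme over $\overline\cA$. Let $\E$ be its bundle of invariant differentials and put $\lambda=\det\E$. The Kodaira--Spencer map is an isomorphism $\Sym^2\E\cong\Omega^1(\log\partial)$. Hence
$$K_{\overline\cA}=(g+1)\lambda-\partial.$$
We may choose $\overline\cA$ to be the normalized blow-up of the minimal compactification along an ideal cosupported on the boundary \cite[V.5.8]{FC90}. So there is an effective divisor $D$ supported on $\partial$ such that
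\begin{equation}\label{e-D}
\lambda-\epsilon D\ \text{ is ample for all sufficiently small }\epsilon>0.
\end{equation}
We write $A$ and $\overline A$ for the special fibres of $\cA$ and $\overline\cA$.

Let $\pi:\cY\to\overline\cA$ be the bundle of complete flags in $\E$, and let $Y$ be its special fibre. Let $Q_j$ be the determinant of the universal quotient of $\E$ of rank $j$. For a weight $\kappa$ put
$$\mathcal L_\kappa=\sum_{j=1}^{g-1}(k_j-k_{j+1})Q_j+k_g\lambda,\qquad \E^\kappa=\pi_*\mathcal L_\kappa.$$
The formation of $\E^\kappa$ commutes with base change. It is the bundle obtained from $\E$ and the dual Weyl module $\nabla(\kappa)$ of $\GL_g$. Since $K_{\cY/\overline\cA}=-2\sum_{j<g}Q_j+(g-1)\lambda$, we have
\begin{equation}\label{e-K}
K_\cY=-2\sum_{j=1}^{g-1}Q_j+2g\lambda-\partial.
\end{equation}
The cusp forms of weight $\kappa$ make up the finite free $W$-module
$$S_\kappa(W)=H^0(\overline\cA,\E^\kappa(-\partial))=H^0(\cY,\mathcal L_\kappa-\partial).$$
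Any algebraic representation $\rho$ of $\GL_g$ over $\F$ defines a bundle $\E^\rho$ on $\overline A$. By a Siegel modular form over $\F$ of arbitrary weight we mean a section of some $\E^\rho$.

A double coset $h$ for $\GSp_{2g}(\widehat\Z^{Np})$ in $\GSp_{2g}(\mathbb A_f^{Np})$ defines a pair of finite \'etale maps $p_1,p_2:\cA_h\to\cA$. It also defines a prime-to-$p$ quasi-isogeny $\phi$ between the two pullbacks of the universal family, which multiplies the polarization by a positive number $\nu_h\in\Z_{(p)}^\times$. The Hecke operator is $T_h=p_{1*}\phi^*p_2^*$. These operators commute. They preserve $S_\kappa(W)$, which consists of the cusp forms over $W[1/p]$ that are regular on $\cA$. The \emph{twists} of a Hecke module, or of a system of eigenvalues, are obtained by multiplying each $T_h$ by $\nu_h^i$, for a fixed $i\in\Z$.

We will use the following elementary fact. A system of eigenvalues occurs in a finite-dimensional Hecke module over $\F$ if and only if it occurs in one of the graded pieces of any given Hecke stable filtration.

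\subsection{The superspecial points}

For a semi-abelian scheme in characteristic $p$, pullback by the Verschiebung gives the Hasse--Witt map
$$V:\E\to F^*\E.$$
On an abelian fibre its corank is the $a$-number. On a fibre with non-trivial toric part it is non-zero. By \cite{Oor75}, the points of $\overline A$ where $V=0$ are exactly those whose abelian variety is a product of supersingular elliptic curves. They form the finite set $\Sigma$, which meets every component of $A$. We denote by $\fm$ the ideal of $\Sigma$ with its reduced structure.

Let $I_j\subset\cO_{\overline A}$ be the ideal of $j\times j$ minors of $V$, and put
$$J=I_1I_2\cdots I_g.$$
The second part of the next lemma is the usual argument with a squarefree initial term (cf.\ \cite{Knu09}).

\begin{lem}\label{l-local}
Let $x\in\Sigma$.
\begin{enumerate}
\item There are regular parameters $t_{ab}=t_{ba}$ $(1\le a\le b\le g)$ at $x$ such that, in suitable bases, the matrix of $V$ is $(t_{ab})$ modulo $\fm^2$. In particular $I_1=\fm$.
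\item Put $t=\prod_{a\le b}t_{ab}$. For every $q$ we have, in $\cO_{A,x}$,
$$J^{q-1}+\fm^{[q]}=(t^{q-1})+\fm^{[q]}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathcal H$ be the first de Rham cohomology bundle. The Verschiebung gives a surjection $\mathcal H\to F^*\E$ which extends $V$. Its kernel $\mathcal N$ is stable under the Gauss--Manin connection. Since $V$ vanishes at $x$, we have $\mathcal N_x=\E_x$.

Use the connection to trivialize $\mathcal H$ modulo $\fm^2$. Then $\mathcal N$ is constant. So modulo $\fm^2$ the map $V:\E\to\mathcal H/\mathcal N$ is the Kodaira--Spencer map
$$\E_x\to(\mathcal H_x/\E_x)\otimes\fm/\fm^2=\E_x^\vee\otimes\fm/\fm^2.$$
This map identifies $\Sym^2\E_x$ with $\fm/\fm^2$, which gives (1).

(2) By (1) we have $J\subset\fm^n$. The only monomial of degree at least $n(q-1)$ that does not lie in $\fm^{[q]}$ is $t^{q-1}$. This gives one inclusion.

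For the other, let $\delta_j$ be the minor of $(t_{ab})$ on the first $j$ rows and the last $j$ columns. Give $t_{ab}$ the weight $(a-b)^2$. By the rearrangement inequality, the unique term of smallest weight in $\delta_j$ is $\prod_{a=1}^jt_{a,g-j+a}$. The product of these terms over all $j$ is $t$. Hence $t^{q-1}$ has coefficient $1$ in $(\delta_1\cdots\delta_g)^{q-1}$, and so
$$(\delta_1\cdots\delta_g)^{q-1}\equiv t^{q-1}\pmod{\fm^{[q]}}.$$
Replacing the $\delta_j$ by the corresponding minors of $V$ changes the left side by an element of $\fm^{n(q-1)+1}\subset\fm^{[q]}$.
\end{proof}

Next we recall the Hecke modules supported on $\Sigma$, as in \cite{Ser96,Ghi04}. Let
$$\Gamma=\{\gamma\in\GL_g(\F_{p^2})\mid {}^t\gamma^{(p)}\gamma=\nu(\gamma)\cdot1\ \text{ for some }\nu(\gamma)\in\F_p^\times\}$$
be the finite group of unitary similitudes. The polarized $p$-divisible groups at the points of $\Sigma$ are all isomorphic to a single one, $\mathbb X$. The automorphisms of $\mathbb X$ that preserve its polarization up to $\Z_p^\times$ act on its cotangent space through $\Gamma$, and $\nu$ is the reduction of their multiplier (see \cite[Section 6]{LO98} and \cite{Ghi04}).

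Thus similitudes with $\mathbb X$ single out a $\Gamma$-torsor of bases of $\E$ over $\Sigma$. This torsor is preserved by the quasi-isogenies $\phi$. For a finite-dimensional representation $\tau$ of $\Gamma$ over $\F$, let $\cM(\tau)$ be the Hecke module of sections of the associated bundle on $\Sigma$.

\begin{lem}\label{l-M}
\begin{enumerate}
\item The functor $\cM$ is exact, and $H^0(\Sigma,\E^\rho)=\cM(\rho|_\Gamma)$.
\item The twists of $\cM(\tau)$ are the modules $\cM(\tau\otimes\nu^i)$, $i\in\Z$.
\item The system $\alpha$ of any Siegel eigenform over $\F$ occurs in $\cM(\tau)$ for some irreducible $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds by construction, as $\Sigma$ is a finite set. The multiplier of a similitude with $\mathbb X$, taken modulo $p$, is a nowhere vanishing function on the torsor. It trivializes the line bundle associated with $\nu$, and $\phi$ rescales this trivialization by $\nu_h^{\pm1}$. This gives (2).

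For (3), let $f$ be an eigenform with values in $\E^\rho$. Every component of $A$ meets $\Sigma$, so there is a largest $r\ge0$ such that $f$ is a section of $\fm^r\E^\rho$. The maps $p_1,p_2$ are \'etale and $p_1^{-1}\Sigma=p_2^{-1}\Sigma$. So the Hecke operators respect the $\fm$-adic filtration. The leading term of $f$ is therefore a non-zero eigenvector, with system $\alpha$, in
$$H^0(\Sigma,\E^\rho\otimes\Sym^r\Omega^1_A).$$
The Kodaira--Spencer isomorphism depends linearly on the polarization, so it commutes with $\phi$ up to the factor $\nu_h^{\pm1}$. Hence the module above is a twist of $\cM(\rho\otimes\Sym^r\Sym^2\std)$, where $\std$ is the standard representation. We conclude by (2), (1) and a composition series.
\end{proof}

Let $L(\kappa)\subset\nabla(\kappa)$ be the irreducible representation of $\GL_g$ over $\F$ with highest weight $\kappa$. We call $\kappa$ \emph{restricted} if $k_j-k_{j+1}\le p-1$ for all $j<g$.

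\begin{lem}\label{l-rep}
Let $b\in\Z$. Every irreducible representation of $\Gamma$ over $\F$ has the form $L(\kappa)|_\Gamma\otimes\nu^i$ with $\kappa$ restricted, $b\le k_g\le b+p$ and $0\le i\le p-2$.
\end{lem}

\begin{proof}
The group $\Gamma$ consists of the $\F_p$-points of a reductive group which becomes $\GL_g\times\mathbb G_m$ over $\F$, via $(\std,\nu)$. Its derived group is simply connected. By Steinberg's theorem (see \cite[Appendix]{Her09}), every irreducible representation of $\Gamma$ is $L(\kappa)|_\Gamma\otimes\nu^i$ for some restricted $\kappa$ and some $i$. On $\Gamma$ we have $\det^{p+1}=\nu^g$ and $\nu^{p-1}=1$. So we can move first $k_g$ and then $i$ into the stated ranges.
\end{proof}

\subsection{Lifting Frobenius stable sections}\label{ss-lift}

Let $\mathcal X$ be a connected smooth projective scheme over $W$ with special fibre $X$. Let $L$ be a divisor on $\mathcal X$, and let $B$ be an effective $\Q$-divisor whose support does not contain $X$. Assume that $H=L-B$ is ample. For a finite surjective morphism $f:T\to X$ from a normal integral scheme, let $B_f$ be the image of the trace map
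$$H^0(T,K_T+\lceil f^*H\rceil)\to H^0(X,K_X+L).$$
The following is the case of \cite[Theorem 7.2]{BMP23} in which the divisor of coefficient one is the special fibre.

\begin{thm}[\cite{BMP23}]\label{t-plus}
The image of $H^0(\mathcal X,K_{\mathcal X}+L)\to H^0(X,K_X+L)$ contains $\bigcap_fB_f$.
\end{thm}

Now assume also that $p^rB$ is integral for some $r$. For $e\ge r$, let $S_e$ be the image of
$$H^0(X,K_X+qH)\subset H^0(X,K_X+qL)\xrightarrow{\ \Tr^e\ }H^0(X,K_X+L),$$
where $\Tr^e$ is the trace of $F^e$. These subspaces decrease with $e$. So they equal a fixed subspace $S^0$ for all $e\gg0$.

\begin{cor}\label{c-lift}
Every element of $S^0$ lifts to $H^0(\mathcal X,K_{\mathcal X}+L)$.
\end{cor}

\begin{proof}
We show that $S^0\subset B_f$ for every $f$. Since $X$ is regular, $\cO_X\to f_*\cO_T$ splits locally \cite{Hoc73}. So the trace $f_*\omega_T\to\omega_X$ is surjective. By Serre vanishing for its kernel, the map
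$$H^0(T,K_T+qf^*H)\to H^0(X,K_X+qH)$$
is surjective for $e\gg0$. Hence $S^0$ is the image of $H^0(T,K_T+qf^*H)$ under the trace of $F^e\circ f=f\circ F^e$. As $qf^*H\le q\lceil f^*H\rceil$, this map factors through $H^0(T,K_T+\lceil f^*H\rceil)$.
\end{proof}

\section{Positivity along the superspecial points}\label{s-pos}

In characteristic $p$ the bundle $\E$ is not nef when $g\ge2$ \cite{MB81}. We first bound this failure. The device of dividing by the positive part of the Lie algebra comes from work of R\"ossler \cite{Ros20} and Yuan \cite{Yua21}. Closely related positivity statements for line bundles on flag spaces are in \cite{Ale25,Yang}. We include a proof that also covers curves in the boundary.

\begin{prop}\label{p-slope}
Let $G$ be a semi-abelian scheme over a smooth projective connected curve $C$ over $\F$, with Hodge bundle $\E$ and $\lambda=\det\E$. Then $(\wedge^j\E)\langle\frac{1}{p-1}\lambda\rangle$ is nef for every $j$.
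\end{prop}

\begin{proof}
We recall that the Hodge bundle of any semi-abelian scheme over $C$ has non-negative degree. If the generic fibre is abelian, a power of its determinant is globally generated \cite[V.2.1]{FC90}. In general, the maximal torus of the generic fibre extends to a subtorus over $C$ \cite[I.2.9]{FC90}. The Hodge bundle of a torus has degree zero, so we can pass to the quotient.

The statement to be proved is compatible with base change. So it suffices to show that every line bundle quotient $Q$ of $\wedge^j\E$ has degree at least $-\deg\lambda/(p-1)$. After a Frobenius base change, we may assume that the Harder--Narasimhan quotients $E_i$ of $\E$ are strongly semistable \cite[Theorem 2.7]{Lan04}. Let $\mu_i$ be their slopes. Let $\fh\subset\Lie G=\E^\vee$ be the step of the Harder--Narasimhan filtration that collects the positive slopes. Then
$$\deg\fh=-\sum_{\mu_i<0}\deg E_i.$$

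The bundle $\wedge^j\E$ has a filtration whose graded pieces are $\bigotimes_i\wedge^{j_i}E_i$, with $0\le j_i\le{\rm rk}\,E_i$. These pieces are semistable by \cite{Bar71}, of slope $\sum_ij_i\mu_i\ge-\deg\fh$. One of them maps non-trivially to $Q$. Thus $\deg Q\ge-\deg\fh$, and it remains to prove
\begin{equation}\label{e-h}
(p-1)\deg\fh\le\deg\lambda.
\end{equation}

As $G$ is commutative, the $p$-th power operation is a linear map $F^*\Lie G\to\Lie G$. All slopes of $F^*\fh$ are positive, and no slope of $\Lie G/\fh$ is. So this operation preserves $\fh$. Therefore $\fh$ is the Lie algebra of a finite flat subgroup $K$ of the Frobenius kernel $G[F]$.

Put $G'=G/K$, which is again semi-abelian. The relative Frobenius of $G'$ factors as $G'\to G^{(p)}\to G'^{(p)}$. This gives an exact sequence of finite flat group schemes of height one
$$0\to G[F]/K\to G'[F]\to K^{(p)}\to0.$$
On Lie algebras it becomes
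$$0\to\Lie G/\fh\to\Lie G'\to F^*\fh\to0.$$
So the Hodge line bundle $\lambda'$ of $G'$ satisfies
\begin{equation}\label{e-isog}
\deg\lambda'=\deg\lambda-(p-1)\deg\fh.
\end{equation}
Since $\deg\lambda'\ge0$, we obtain \eqref{e-h}.
\end{proof}

From now on put
$$s=\frac{p^2+1}{p-1},\qquad c=(g-1)s+p-1=gp+g-2+\frac{2g-2}{p-1}.$$

\begin{cor}\label{c-minors}
Consider a semi-abelian scheme of relative dimension $g$ over a projective $\F$-scheme. The ideal $I_j$ of $j\times j$ minors of $V$ is a quotient of a bundle $\cW_j$ such that $\cW_j\langle s\lambda\rangle$ is nef. The ideal $J=I_1\cdots I_g$ is a quotient of a bundle $\cW$ such that $\cW\langle c\lambda\rangle$ is nef.
\end{cor}

\begin{proof}
The ideal $I_j$ is the image of
$$\cW_j=\wedge^j\E\otimes F^*(\wedge^j\E^\vee)$$
under the pairing defined by $\wedge^jV$. We have $\wedge^j\E^\vee=\wedge^{g-j}\E\otimes\lambda^{-1}$. By Proposition \ref{p-slope}, this bundle becomes nef after a twist by $\frac{p}{p-1}\lambda$. So its Frobenius pullback becomes nef after a twist by $\frac{p^2}{p-1}\lambda$. The first factor of $\cW_j$ needs a twist by $\frac1{p-1}\lambda$, and the total is $s\lambda$.

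For $j=g$ we simply have $\cW_g=\lambda^{1-p}$, so a twist by $(p-1)\lambda$ is enough. Hence we can take $\cW=\bigotimes_{j=1}^g\cW_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-pos}]
(1) Let $r$ be the generic rank of $V$. If $r=0$, no fibre has a larger $a$-number. Otherwise $I_r=\cO_C(-R)$ for an effective divisor $R$, which contains every point where the $a$-number jumps. Corollary \ref{c-minors} gives $\deg R\le sd$.

For equality we use the Moret-Bailly family \cite{MB81,KO87}. It is the quotient of $E_0^2\times\mathbb P^1$, with $E_0$ supersingular, by the subgroup of $\alpha_p^2\times\mathbb P^1$ with Lie algebra $\cO(-1)$. It is principally polarized, and $d=p-1$ by the computation in \eqref{e-isog}. Its general fibre has $a$-number one, and its superspecial fibres lie over the $p^2+1$ points of $\mathbb P^1(\F_{p^2})$. In higher dimension we multiply this family by a power of $E_0$.

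(2) By Lemma \ref{l-local} we have $I_1=\fm$. So $\cO(-E)$ is a quotient of the pullback of $\cW_1$, and $s\lambda-E$ is nef. As $\lambda$ is nef, $\lambda-tE$ is nef for $0\le t\le1/s$.

Conversely, the family used in (1) admits a level structure, because $\mathbb P^1$ is simply connected. It defines a curve on the blow-up on which $\lambda$ has degree $p-1$ and $E$ has degree at least $p^2+1$. So $\lambda-tE$ is not nef for $t>1/s$.

(3) Let $f\in H^0(\overline A,k\lambda)$ be the given form, and let $E_1$ be an ordinary elliptic curve. Consider the points of $A$ whose abelian variety is related to $E_1^g$ by a prime-to-$p$ isogeny that respects the polarizations up to a scalar. By Chai's theorem \cite{Cha95} they are Zariski dense. Choose such a point $x$ with $f(x)\ne0$.

The isogeny and the level structure at $x$ spread out over a modular curve of sufficiently high level prime to $p$. Let $C$ be the compactification of the relevant component, and $\omega$ its Hodge bundle. We obtain a map $u:C\to\overline A$ through $x$ with $u^*\lambda\cong\omega^g$. It sends every supersingular point of $C$ into $\Sigma$. There are $(p-1)\deg\omega$ such points, because the Hasse invariant on $C$ has simple zeros. Since $u^*f\ne0$, we get
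$$m(p-1)\deg\omega\le gk\deg\omega.$$
Finally, the Hasse invariant $\det V$ has weight $p-1$. By Lemma \ref{l-local} it vanishes to order $g$ at every point of $\Sigma$.
\end{proof}

\section{Proof}\label{s-proof}

\begin{proof}[Proof of Theorem \ref{t-ext}]
We work on the flag bundle $\cY$. If $g=1$, this is $\overline\cA$ itself. Put $Z=\pi^{-1}(\Sigma)\subset Y$. It is a disjoint union of flag varieties and does not meet the boundary. We have to show that
$$H^0(\cY,\mathcal L_\kappa-\partial)\to H^0(Z,\mathcal L_\kappa)$$
is surjective. We may treat the connected components of $\cY$ one at a time. We keep the names $\fm$ and $J$ for the pullbacks of these ideals under the flat map $Y\to\overline A$.

\medskip
\noindent\emph{Step 1. We write $\mathcal L_\kappa-\partial$ as an adjoint bundle.}

By \eqref{e-K} we have $\mathcal L_\kappa-\partial=K_\cY+L$, where
$$L=\sum_{j=1}^{g-1}(k_j-k_{j+1}+2)Q_j+(k_g-2g)\lambda.$$
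Put
$$P=\sum_{j=1}^{g-1}(k_j-k_{j+1}+2)\Big(Q_j+\frac{\lambda}{p-1}\Big).$$
This class is $\pi$-ample. It is also nef on $Y$, by Proposition \ref{p-slope}, because $Q_j$ is a quotient of $\wedge^j\E$. We have
$$L-c\lambda=P+\theta\lambda,\qquad \theta=k_g-2g-c-\frac{k_1-k_g+2g-2}{p-1}.$$
Condition \eqref{e-bound} says exactly that $\theta>0$.

By \eqref{e-D}, the class $\theta\lambda-p^{-r}D$ is ample on $\overline\cA$ for $r\gg0$. Fix such an $r$ and put
$$B=p^{-r}D,\qquad H=L-B.$$
On $Y$, the class $H-c\lambda$ is the sum of a nef and $\pi$-ample class and the pullback of an ample class. So $H-c\lambda$ is ample on $Y$. As $\lambda$ is nef, $H$ is ample on $Y$, and hence on $\cY$.

We are now in the setting of Section \ref{ss-lift}. By Corollary \ref{c-lift}, it suffices to show that
\begin{equation}\label{e-trace}
H^0(Y,K_Y+qH)\xrightarrow{\ \Tr^e\ }H^0(Y,K_Y+L)\to H^0(Z,(K_Y+L)|_Z)
\end{equation}
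is surjective for all $e\gg0$.

\medskip
\noindent\emph{Step 2. We show that $H^1(Y,\fm J^{q-1}\otimes\cO(K_Y+qH))=0$ for $e\gg0$.}

Let $\mu:Y'\to Y$ be the blow-up of $J$, and write $J\cO_{Y'}=\cO(-R)$. By Corollary \ref{c-minors}, $c\lambda-R$ is nef. Since $-R$ is $\mu$-ample, $\mu^*(H-c\lambda)-\eta R$ is ample for small $\eta>0$. Therefore
$$\mu^*H-R=(1-\eta)(c\lambda-R)+\eta c\lambda+\big(\mu^*(H-c\lambda)-\eta R\big)$$
is ample on $Y'$.

The graded module $\bigoplus_m\fm J^m$ is finitely generated over the Rees algebra of $J$, and its associated sheaf is $\mathcal F=\fm\cO_{Y'}$. So for $m\gg0$ we have $\mu_*\mathcal F(-mR)=\fm J^m$, and the higher direct images vanish. For $e\gg0$, the group in question thus equals
$$H^1\big(Y',\mathcal F\otimes\cO(\mu^*K_Y+R)\otimes\cO(q(\mu^*H-R))\big).$$
This is zero for $e\gg0$ by Serre vanishing.

\medskip
\noindent\emph{Step 3. We extend sections from a Frobenius neighborhood of $Z$.}

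Consider the sheaf
$$\mathcal S_q=(J^{q-1}+\fm^{[q]})/\fm^{[q]}.$$
By Lemma \ref{l-local}, over each point of $\Sigma$ it is the free $\cO_Z$-module generated by $t^{q-1}$. The natural surjection $J^{q-1}/\fm J^{q-1}\to\mathcal S_q$ is pulled back from a surjection of vector spaces on $\Sigma$, so it splits. Together with Step 2, this shows that
\begin{equation}\label{e-socle}
H^0(Y,J^{q-1}\otimes\cO(K_Y+qH))\to H^0(Z,\mathcal S_q\otimes\cO(K_Y+qH))
\end{equation}
is surjective for $e\gg0$.

\medskip
\noindent\emph{Step 4. We take the trace.}

Near $Z$ we have $H=L$. Let $dt$ be the wedge product of the $dt_{ab}$, $a\le b$. Wedging with $t^{q-1}dt$ and with $dt$ gives isomorphisms
$$\omega_Z\otimes L^q\cong\mathcal S_q\otimes\cO(K_Y+qH),\qquad \omega_Z\otimes L\cong\cO(K_Y+L)|_Z.$$
Complete the $t_{ab}$ to local coordinates $z_i$ on $Y$. The trace sends $z^a\,dz$ to $\prod_iz_i^{(a_i+1)/q-1}dz$ if $q$ divides every $a_i+1$, and to zero otherwise. Hence it maps $\fm^{[q]}\omega_Y$ into $\fm\omega_Y$. Moreover, for a local form $\xi$ of degree $\dim Z$,
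$$\Tr^e_Y(t^{q-1}dt\wedge\xi)\equiv dt\wedge\Tr^e_Z(\xi|_Z)\pmod{\fm}.$$
So on the subspace $H^0(Y,J^{q-1}\otimes\cO(K_Y+qH))$, the map \eqref{e-trace} is the surjection \eqref{e-socle} followed by
$$\Tr^e_Z:H^0(Z,\omega_Z\otimes L^q)\to H^0(Z,\omega_Z\otimes L).$$
Flag varieties are Frobenius split \cite{MR85}. By duality, $F^e_*\omega_Z\to\omega_Z$ is a split surjection, so the last map is surjective. Thus \eqref{e-trace} is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose that $\kappa$ satisfies \eqref{e-bound} and that $\sigma$ is a subquotient of $L(\kappa)|_\Gamma$. We claim that every system occurring in $\cM(\sigma)$ is the reduction of the system of a cuspidal eigenform of weight $\kappa$ in characteristic zero.

Indeed, by Lemma \ref{l-M}(1) such a system occurs in $\cM(\nabla(\kappa)|_\Gamma)=H^0(\Sigma,\E^\kappa)$. By Theorem \ref{t-ext} it then occurs in $S_\kappa(W)\otimes_W\F$. As $S_\kappa(W)$ is finite and free over $W$, the Deligne--Serre lemma \cite[Lemme 6.11]{DS74} gives an eigenform over a finite extension of $W$ whose eigenvalues reduce to the given ones. This proves the claim.

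By Lemma \ref{l-M}(3), $\alpha$ occurs in $\cM(\tau)$ for some irreducible $\tau$. Put
$$b=gp+8g-6.$$

(1) By Lemma \ref{l-rep} we can write $\tau=L(\kappa)|_\Gamma\otimes\nu^i$, with $\kappa$ restricted and $b\le k_g\le b+p$. Then $k_1-k_g\le(g-1)(p-1)$. So the right side of \eqref{e-bound} is at most
$$gp+3g-2+(g-1)+(4g-4)=b-1,$$
and $\kappa$ satisfies \eqref{e-bound}. By Lemma \ref{l-M}(2), a twist of $\alpha$ occurs in $\cM(L(\kappa)|_\Gamma)$, and the claim applies. Finally,
$$k_g\le(g+1)p+8g-6,\qquad k_1\le k_g+(g-1)(p-1)\le2gp+7g-5.$$

(2) This time write $\tau=L(\kappa)|_\Gamma\otimes\nu^i$ with $\kappa$ restricted, $b+p\le k_g\le b+2p$ and $0\le i\le p-2$. The hermitian form exhibits $\nu$ as a quotient of $(\std\otimes\std^{(p)})|_\Gamma$, where $\std^{(p)}$ is the Frobenius twist. So $\tau$ is a subquotient of $L(\kappa')|_\Gamma$ for some composition factor $L(\kappa')$ of the $\GL_g$-module
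$$L(\kappa)\otimes(\std\otimes\std^{(p)})^{\otimes i}.$$
All weights of this module have their entries between $k_g$ and $k_1+i(p+1)$. Since $i(p+1)\le p^2-p-2$, we get
$$k'_g\ge b+p,\qquad \frac{k'_1-k'_g}{p-1}\le g-1+p.$$
As in (1), it follows that $\kappa'$ satisfies \eqref{e-bound}. So the claim applies to $\alpha$ itself, in weight $\kappa'$. Moreover,
\[
k'_1\le b+2p+(g-1)(p-1)+p^2-p-2=p^2+2gp+7g-7.\qedhere
\]
\end{proof}

\begin{rem}\label{r-sharp}
Fix a scalar weight $k>g+1$, and let $N$ run through the powers of a prime different from $p$. By the limit multiplicity formula \cite{Sav89} and the mass formula \cite{Eke87}, the ratio of the rank of $S_k(W)$ to the cardinality of $\Sigma$ tends to
$$\prod_{1\le i\le j\le g}\frac{2k-i-j}{i+j}\cdot\prod_{i=1}^g\frac1{p^i+(-1)^i}\ \le\ \Big(\frac{4k}{(g+1)(p-1)}\Big)^n.$$
So the restriction map can be surjective at all levels only if $k\ge(g+1)(p-1)/4$. In scalar weight, Theorem \ref{t-ext} is therefore optimal up to an absolute constant. We do not claim that the constants in Theorem \ref{t-main} are optimal, and our method does not determine the minimal weight of an individual system $\alpha$.
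\end{rem}

\end{document}
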